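\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\eps}{\varepsilon}

\title{Almost all two-dimensional cellular automata are universal as block maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo and T\"orm\"a proved that one backward step of the Game of Life can encode an arbitrary tiling problem. They asked whether this can be done without superfluous preimages, and whether it can be done for higher powers. We show that both are possible for almost every cellular automaton. For each fixed $n$, the proportion of $q$-state rules on $\Z^2$ with the Moore neighborhood whose first $n$ powers are all strongly universal as block maps tends to $1$ as $q\to\infty$. All rule tables are counted, with no symmetry or bias imposed. It follows that for almost every rule, and each of these powers, the orphans form a coNP-complete set, it is undecidable whether a periodic configuration has a preimage, and every two-dimensional shift of finite type is conjugate, after rescaling, to the set of preimages of a periodic configuration. The proof is probabilistic and uses no computer search.
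\end{abstract}

\section{Introduction}

A cellular automaton on $\Z^2$ with $q$ states and the Moore neighborhood is a table that assigns a state to each of the $q^9$ patterns of shape $3\times 3$. Finding a preimage of a configuration is then a constraint satisfaction problem on the grid. Salo and T\"orm\"a \cite{ST25} showed that for the Game of Life this problem can imitate any other problem of its kind. They defined weak, semiweak and strong universality of block maps, and proved Life semiweakly universal using gadgets found with SAT solvers. They asked whether Life is strongly universal, meaning that the imitation can be made one-to-one, and whether its higher powers are universal \cite[Questions 2 and 3]{ST25}. They also noted that their search can be attempted for any rule and any fixed power, at a rapidly growing cost.

This leaves open whether such a search should be expected to succeed. Other results on the backward dynamics of Life \cite{ST22,GLZ26} also rest on patterns found for that one rule. The general question is old: Problems 16 and 19 of Wolfram's list \cite{Wo85} ask how common universality, undecidability and intractability are among cellular automata. The closest results we know concern forward simulation in restricted families. Theyssier \cite{Th05} proved that almost all \emph{captive} automata are intrinsically universal, and Boyer and Theyssier \cite{BT09} treated several families defined by local symmetries. We know of no earlier theorem that establishes a form of universality for almost all rule tables.

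In this paper we prove such a theorem. For every $n$, a uniformly random $q$-state rule $f$ has, with probability tending to $1$ as $q\to\infty$, the property that $f,f^2,\dots,f^n$ are all strongly universal (Theorem~\ref{thm:main}). Thus the strongest notion of \cite{ST25} describes the typical cellular automaton. The consequences drawn there for one step of Life hold for any fixed number of steps of almost every rule (Theorems~\ref{thm:fibers}--\ref{thm:np}).

Finding gadgets in a large random table is not hard. The difficulty is to show that they have no unintended preimages. Each position offers $q$ choices and imposes a constraint that holds with probability $1/q$, so the preimage problem is exactly critical. This is the threshold density in the work of McGoff and Pavlov on random shifts of finite type \cite{MP16}. An $L\times L$ pattern has $q^{4L+4}$ preimages on average, so a small gadget cannot be expected to force anything.

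We break the tie with the random fluctuations of the table itself. Some symbols are rarer as outputs than others, by a relative amount of about $q^{-4}$. We surround the gadgets with a background whose image favors rare symbols. Over distances of about $q^{4.2}$ this tiny bias outweighs the freedom at the boundary. A pattern of that size uses each output symbol many times, so a plain first moment computation over the table does not apply. We therefore randomize the background as well, and bound the number of preimages by an expansion whose terms are controlled by operator norms.

The wires and macrotiles follow the plan of \cite{ST25}. We also borrow the second moment method for small subgraphs \cite{Bo81}, the passage to a planted model \cite{AC08}, and contour and polymer expansions from statistical mechanics \cite{FV17}.

The theorem is asymptotic in $q$, and $n$ is fixed. It says nothing about any particular rule. In particular, it does not answer the questions of \cite{ST25} for Life itself, and it gives no information on infinite chains of preimages.

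\section{Definitions}

Let $A$ be an alphabet of size $q$ and let $N=[-1,1]^2\subset\Z^2$. Distances and diameters are in the maximum norm. An \emph{entry} is an element of $A^N$. The \emph{window} of a configuration $x$ at $v$ is the entry $x[v]=(x_{v+e})_{e\in N}$. A \emph{table} $F:A^N\to A$ defines the cellular automaton $f(x)_v=F(x[v])$. We call a position a \emph{cell} when we think of it in the preimage, and a \emph{site} when we think of it in the image.

Throughout, $F$ is uniformly random, and \emph{a.a.s.}\ means with probability tending to $1$ as $q\to\infty$. We always assume that $q$ is large. The letter $C$ and the $O$-notation stand for constants independent of $q$.

For shifts of finite type (SFTs), block maps and substitutions we follow \cite{ST25}, from which the next definition is also taken.

\begin{definition}
Let $\psi:X\to A^{\Z^2}$ and $\chi:Y\to D^{\Z^2}$ be block maps on SFTs. Then $\psi$ \emph{strongly simulates} $\chi$ if there are an injective substitution $\tau:D\to A^{k\times k'}$ and a homeomorphism
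\[
h:\psi^{-1}(\tau(D^{\Z^2}))\to Y
\]
such that $h$ turns the shifts by $(k,0)$ and $(0,k')$ into the unit shifts, and $\psi=\tau\circ\chi\circ h$ on the domain of $h$. The map $\psi$ is \emph{strongly universal} if it strongly simulates every such $\chi$.
\end{definition}

The \emph{circuit system} of \cite{ST25} is given by a set $\G$ of twelve gate tiles and a relation $\rho\subset\G\times\{0,1,\bot\}^4$. The relation lists the signals that each gate allows on its four sides, where $\bot$ means that there is no wire. The SFT $Z_\G\subset\rho^{\Z^2}$ consists of the tilings in which adjacent sides carry equal signals, and $\pi:Z_\G\to\G^{\Z^2}$ forgets the signals.

We use three published results.

\begin{enumerate}
\item[(F1)] Strong simulation is transitive, and $\pi$ is strongly universal. Both statements are effective \cite[Lemma 2 and Theorem 3]{ST25}.
\item[(F2)] If $X_1,\dots,X_m$ is a martingale difference sequence of $D\times D$ real matrices with $\|X_z\|\le\alpha$, then $\Pr(\|\sum_z X_z\|\ge u)\le 2D\exp(-u^2/(8m\alpha^2))$. This is \cite[Theorem 7.1]{Tr12}, applied to the self-adjoint dilations.
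\item[(F3)] Let $S\subset\Z^2$ be finite and $8$-connected, and let $H$ be a $4$-connected component of $\Z^2\setminus S$. Then the \emph{border of $H$}, the set of points of $S$ with a $4$-neighbor in $H$, is $8$-connected \cite{Ro70}.
\end{enumerate}

A \emph{border site} of $S$ is a point in the border of some such $H$. The \emph{outer border} is the border of the infinite component.

We also use an elementary inequality. If a nonempty finite set $J$ meets $a$ rows and $a'$ columns, then thickening it first horizontally and then vertically gives $|J+N|-|J|\ge 2a+2a'+4$. Hence
\begin{equation}\label{eq:iso}
|J+N|-|J|\ge 8,\qquad\text{and}\qquad |J+N|-|J|\ge 10\ \text{ if }|J|\ge2 .
\end{equation}

\section{Wires}

A \emph{network} is a family of disjoint $4$-connected sets of cells of thickness one, called \emph{wires}, together with a set of \emph{contacts}. Each wire carries one bit. Consider the rays
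\[
\{(i,-1):i\le-1\},\qquad \{(i,-1):i\ge1\},\qquad \{(0,i):i\ge1\}.
\]
At a \emph{ternary contact}, the wire cells near the contact form a translate of these rays. The rays belong to three different wires, and exactly one of the three bits must be $1$. A \emph{binary contact} has only the first two rays, and their bits must differ. A \emph{solution} is a choice of bits that satisfies all contacts.

At a contact placed at the origin, the sites whose windows meet several wires are $(0,0)$, $(0,-1)$, $(0,-2)$ and, in the ternary case, $(\pm1,0)$. We require that no other window meets two wires. We also require that every non-wire cell can be joined, through non-wire cells, to a cell whose window meets no wire. Any plane drawing can be made to satisfy these conditions by scaling it up and routing it along the grid.

A \emph{variant} of a site is a choice of bits for the wires that meet its window. At the sites just listed, we only allow choices that can be completed to satisfy the contact. So a site has one variant if it sees no wire, three if it is one of the five sites of a ternary contact, and two otherwise.

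Encode signals by two bits and gate tiles by four bits.

\begin{lemma}\label{lem:core}
There is a network in a square $[-t,t]^2$, the \emph{core}, with twelve distinguished wires. Eight of them leave the square, two through each side, along the lines at distance $3$ from the axes. The other four are called \emph{exposed}. Restriction to these twelve wires is a bijection from the solutions onto the codes of the elements of $\rho$.
\end{lemma}

\begin{proof}
A binary contact is a NOT gate, and wires may branch. The three ternary constraints
\[
z+u+\bar x=1,\qquad z+v+\bar y=1,\qquad u+w+y=1
\]
have exactly one solution for each $(x,y)$, and in it $z=x\wedge y$. Their constraint graph is one cycle with pendant trees, so it has a plane drawing with $x,y,z$ on the outer face.

Crossings can be built from planar AND and NOT gates \cite{Mc81}. We can therefore draw a circuit whose output $o$ tells whether the twelve bits encode an element of $\rho$, and in which all other bits are determined by those twelve. A binary contact between $o$ and $o\wedge\bar o$ forces $o=1$.
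\end{proof}

Enlarging $t$, we assume that within distance $10$ of the boundary of the core there are only the eight straight wires. On each exposed wire we fix a site whose window meets no other wire, and call it an \emph{exposed site}.

\section{The gadgets}\label{sec:gadgets}

Fix $n\ge1$ and an integer $\kappa\ge1$, which will tend to infinity after $q$ does. The following constants depend only on $n$:
\begin{gather*}
B=2n+1,\quad \beta=\frac1{200B^2},\quad w=2t+6n+3,\quad \ell=2w+14,\quad C_1=10\ell w,\\
c_0=\frac\beta5,\quad c_1=\frac{c_0}{3(1+C_1B^2)},\quad s=\lceil 30/c_1\rceil,\quad s_0=(2sB)^2,\quad p=s_0+1 .
\end{gather*}
Put $m=\lceil q^\beta\rceil$ and $\eps=q^{-4.1}$, and let $K$ be the least multiple of $p$ above $q^{4.2}$.

Place a copy of the core at each point of $K\Z^2$, and join neighboring cores by straight wires. The solutions of this periodic network correspond bijectively to the points of $Z_\G$.

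A cell is \emph{fixed} if one of its coordinates is within $t$ of $K\Z$, and is a \emph{bulk} cell otherwise. The fixed cells outside the cores form horizontal and vertical \emph{corridors}. Each cell has a \emph{type}, and types of different kinds are regarded as distinct:
\begin{itemize}
\item for a core cell, its position modulo $K$;
\item for a corridor cell, its coordinate along the corridor modulo $p$ and its other coordinate modulo $K$;
\item for a bulk cell, its position modulo $p$.
\end{itemize}
Distinct cells at distance less than $p$ have different types. The \emph{site type} of $v$ is the array of types in $v+N$. It determines the variants of $v$. The number of site types does not depend on $q$.

The \emph{name} of a fixed non-wire cell is its type. A wire cell has two names, (type, $0$) and (type, $1$). A bulk cell has the names (type, $z$) for the \emph{seeds} $z\in\{1,\dots,\kappa m\}$. Names will be replaced by distinct symbols of $A$.

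We need all variants of a site to have the same image, except at the exposed sites. For each non-exposed site type $\sigma$ that sees a wire, introduce an \emph{output variable} $o_\sigma$. Each variant of $\sigma$ gives a $3\times3$ array $e$ of names, and we call $(e,o_\sigma)$ an \emph{edge}. The \emph{variables} of this edge are $o_\sigma$ and the names in $e$. An \emph{embedding} is an injection $\varphi$ from the variables into $A$ such that $F(\varphi(e))=\varphi(o_\sigma)$ for every edge. The system of edges is finite and independent of $q$.

\begin{lemma}\label{lem:surplus}
Every nonempty set of edges has more variables than edges.
\end{lemma}

\begin{proof}
We assign to each edge one of its variables, injectively. Call a site type a \emph{rim type} if its center is in a corridor and its window meets a core.

For each site type that is not a rim type, one edge gets $o_\sigma$ and one gets the name of its center. If the center is a wire cell, the latter edge is the variant in which this cell has bit $0$. These site types have pairwise different center types, so no name is used twice.

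The remaining edges get names of wire cells with bit $1$, none of which has been used so far. At a ternary contact placed at the origin, the sites
\[
(-1,0),\ (1,0),\ (0,0),\ (0,-1),\ (0,-2)
\]
each have a third edge. We give them, respectively, the names with bit $1$ of the cells
\[
(-2,-1),\ (2,-1),\ (0,1),\ (-1,-1),\ (1,-1),
\]
choosing as the third edge the variant in which that name occurs. Where a wire leaves the core there are three rim types, and their windows contain the same three wire cells. In each of them, the variant with bit $0$ gets $o_\sigma$, and the variant with bit $1$ gets the name with bit $1$ of one of these three cells. Since $p>2t+4$, the two ends of a corridor use different names.

Suppose that a nonempty set $\mathcal E$ of edges has at most $|\mathcal E|$ variables. Then each of its variables is assigned to an edge of $\mathcal E$. The name of a non-wire cell can only be assigned to an edge centered on it. So if such a name occurs in $\mathcal E$, then the cell is next to a wire, and the names of its non-wire neighbors occur in $\mathcal E$ too. Start from a non-wire cell of some edge of $\mathcal E$ and walk through non-wire cells to a cell that is not next to a wire. (In a corridor, one step away from the wire suffices.) This gives a contradiction.
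\end{proof}

\begin{lemma}\label{lem:plant}
Let $\mathcal P$ be a property of tables. Suppose that for every injection $\varphi$, the probability that $\mathcal P$ fails given that $\varphi$ is an embedding is at most $\delta$. Then $\mathcal P$ fails with probability at most $2\delta+o(1)$.
\end{lemma}

\begin{proof}
Let there be $a$ variables and $a'$ edges, and let $X$ count the embeddings. Then $\E X\sim q^{a-a'}$.

Fix $\varphi$, and consider injections $\varphi'$ for which exactly $k\ge1$ edges use an entry that $\varphi$ also uses. The probability that both are embeddings is $0$ unless the outputs agree on these entries, and then it is $q^{-2a'+k}$. In the latter case, Lemma~\ref{lem:surplus} shows that $\varphi'$ maps at least $k+1$ variables into the range of $\varphi$. There are $O(q^{a-k-1})$ such $\varphi'$. Hence $\operatorname{Var}X=O((\E X)^2/q)$, and
\[
\Pr(\neg\mathcal P)\le\Pr(X<\tfrac12\E X)+\frac{2\,\E(X\one_{\neg\mathcal P})}{\E X}\le o(1)+2\delta . \qedhere
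\]
\end{proof}

From now on we condition on a fixed $\varphi$ being an embedding. We extend $\varphi$ injectively to all names.

\section{The background}\label{sec:background}

Let $\omega$ be a $K\Z^2$-periodic assignment of seeds to the bulk cells, and let $c\in\G^{\Z^2}$ assign a gate tile to each core. We define planted values and planted windows at each \emph{level} $j\in\{1,\dots,n\}$.

At level $1$, a \emph{planted value} of a cell is the $\varphi$-image of its name. A bulk cell $u$ uses the seed $\omega_u$, and a wire cell may use either bit. The \emph{planted windows} of a site are the entries given by its variants, except that at an exposed site we keep only the bit prescribed by $c$. All planted windows of a site $v$ have the same value under $F$, which we call $x^1_v$. Note that $x^1$ is defined even when $c$ is not satisfiable.

For $j\ge2$, let $x^j=f(x^{j-1})$. At level $j$, the planted value of a cell $u$ is $x^{j-1}_u$, and the planted window of a site $v$ is $x^{j-1}[v]$.

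Let $E$ be the set of all planted windows, over all levels and all choices of $\omega$ and $c$. Then $|E|=O(m^{B^2})=O(q^{0.005})$. Reveal $F$ on $E$, one level at a time. A.a.s.\ every value not already prescribed by $\varphi$ differs from all symbols that have appeared before. We condition on an outcome of this kind. Induction on $j$ gives the following.

\begin{enumerate}
\item[(P1)] The symbol $x^j_v$ is determined by the types, exposed bits and seeds within distance $j$ of $v$. Conversely, it determines $j$, the type of $v$, and these seeds. In particular, distinct sites at distance less than $p$ have different symbols in $x^j$.
\item[(P2)] An entry of $E$ with value $x^j_v$ is a planted window of $v$ at level $j$.
\end{enumerate}

Most of the paper is spent on the next statement.

\begin{proposition}\label{prop:rigid}
With probability at least $1-(1-2^{-np^2})^\kappa-o(1)$, there is an $\omega$ with the following property. For all $c$ and all $j\le n$, every $f$-preimage of $x^j$ has a planted window of level $j$ at every site.
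\end{proposition}

Let $\tilde F$ agree with $F$ outside $E$ and take fresh independent uniform values on $E$. Given what has been revealed, $\tilde F$ is a uniformly random table. The \emph{list} of a symbol $a$ is $L_a=\tilde F^{-1}(a)$.

When the level $j$ is understood, we write $y=x^j$ and $b=2j+1$. If $f(x)=y$, a site $v$ is \emph{stray} if $x[v]$ is not a planted window of $v$. By (P2), such a window is not in $E$. Hence
\begin{equation}\label{eq:stray}
x[v]\in L_{y_v}\qquad\text{at every stray site }v .
\end{equation}

\section{Local estimates}

Split the seeds into $\kappa$ \emph{batches} of size $m$. For a given batch, let the seeds $\omega_u$ in one period be independent and uniform in that batch.

A site is \emph{deep} at level $j$ if all cells within distance $j$ of it are bulk cells. For a deep site $v$, (P1) shows that $y_v$ is uniform on a set $Y_v$ of $m^{b^2}$ symbols. This set depends only on the batch, the level and $v \bmod p$, and these $\kappa np^2$ sets are disjoint. Put
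\[
\mu_v=\frac{|\tilde F^{-1}(Y_v)|}{q^8|Y_v|}.
\]
This is the mean of $q\one_{L_{y_v}}(e)$ over $\omega$ and a uniform entry $e$. A batch is \emph{favorable} if $\mu_v\le1-\eps$ for all levels and all deep sites.

\begin{lemma}\label{lem:bias}
A.a.s.\ all the numbers $\mu_v$ satisfy $|\mu_v-1|\le q^{-3.9}$. The probability that no batch is favorable tends to $(1-2^{-np^2})^\kappa$.
\end{lemma}

\begin{proof}
The numbers $|\tilde F^{-1}(Y_v)|$ are finitely many counts of a multinomial distribution. Their means tend to infinity and their probabilities $|Y_v|/q$ tend to $0$. By the central limit theorem, the variables $q^4|Y_v|^{1/2}(\mu_v-1)$ converge jointly to independent standard Gaussians. Both claims follow, since $\eps q^4|Y_v|^{1/2}\to0$.
\end{proof}

Until the end of Section~\ref{sec:counting} we work with one batch.

Let $J$ be a set of sites of diameter less than $p$, and let $I\subset J+N$. The pair $(J,I)$ is \emph{realized} if there is a pattern $x$ on $J+N$ that has planted values outside $I$ and satisfies $x[v]\in L_{y_v}$ for all $v\in J$.

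\begin{lemma}\label{lem:local}
A.a.s.\ over $\tilde F$ and $\omega$, for all $j$ and $c$, no pair with $|J|-|I|\ge9$ is realized, and no pair with $|I|<|J|\le64$ is realized.
\end{lemma}

\begin{proof}
Fix $\omega$, $c$, $J$ and $I$. There are $O(q^{|I|})$ patterns to consider. The symbols $y_v$ for $v\in J$ are distinct, so a pattern can succeed only if its windows on $J$ are distinct, and then it succeeds with probability $q^{-|J|}$. Thus the pair is realized with probability $O(q^{|I|-|J|})$.

For the first claim, sum over the $O(K^2)=O(q^{8.4})$ choices of position, shape and nearby gate tile. For the second, note that the event depends only on the shape and on the types, exposed bits and seeds within distance $j$ of $J$. There are $O(m^{64B^2})=O(q^{0.32})$ possibilities for these.
\end{proof}

Let $H$ and $T$ be disjoint sets of deep sites, not both empty, whose union has diameter less than $p$. Define
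\begin{equation}\label{eq:W}
W(H,T)=q^{|H|-|H+N|}\;\E_\omega\E_x\prod_{v\in T}\bigl(q\one_{L_{y_v}}(x[v])-\mu_v\bigr),
\end{equation}
where $x$ has planted values on $H+N$ and is uniform elsewhere. These will be the weights of the small terms in our expansion. What matters is that they are much smaller than $\eps$.

\begin{lemma}\label{lem:dust}
A.a.s.\ $|W(H,T)|\le q^{-4.4}$ for all such $H$ and $T$, at all levels.
\end{lemma}

\begin{proof}
The weights are invariant under $p\Z^2$, so there are $O(1)$ of them. We assume $|\mu_v-1|\le q^{-3.9}$.

Suppose first that $H\ne\emptyset$. Bound each factor in absolute value by $q\one_{L_{y_v}}(x[v])+2$. Since the $y_v$ are distinct, the product of these bounds has $\tilde F$-expectation at most $3^{|T|}$. By \eqref{eq:iso} and Markov's inequality, a.a.s.\ $|W|\le q^{-7}$.

If $H=\emptyset$ and $|T|=1$, then $W=0$ by the definition of $\mu_v$.

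It remains to treat $H=\emptyset$ and $|T|\ge2$. Put $\eta_v(x)=q\one_{L_{y_v}}(x[v])-1$ and $V(J)=\E_\omega\E_x\prod_{v\in J}\eta_v(x)$. Then
\[
W=\sum_{J\subset T}V(J)\prod_{v\in T\setminus J}(1-\mu_v),\qquad V(\emptyset)=1,\qquad V(\{v\})=\mu_v-1 .
\]
The terms with $|J|\le1$ are $O(q^{-7.8})$. By Markov's inequality it suffices to show that $\E_{\tilde F}V(J)^2=O(q^{-9})$ when $|J|\ge2$. By Jensen's inequality we may fix $\omega$ and estimate
\[
\E_{x,x'}\Bigl|\E_{\tilde F}\prod_{v\in J}\eta_v(x)\eta_v(x')\Bigr|
\]
for independent uniform $x$ and $x'$.

Group the factors according to their entries. Different groups are independent, and a group with a single factor has mean $0$. A group has mean $O(q)$ if it contains both factors of some site, and mean $O(1)$ otherwise. Let $J_1=\{v\in J:x[v]=x'[v]\}$. The inner expectation is therefore $O(q^{|J_1|})$. It vanishes unless, for each $v\notin J_1$, the window $x[v]$ equals a window of $x$ or $x'$ at a different site. There are three cases.
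\begin{itemize}
\item A given $J_1$ with $|J_1|\ge2$ has probability at most $q^{-|J_1+N|}$. By \eqref{eq:iso} it contributes $O(q^{-10})$.
\item If $|J_1|=1$, there are nine equations of the form $x_u=x'_u$, and at least one equation between different positions. The latter does not follow from the former. The probability is $O(q^{-10})$, and the contribution is $O(q^{-9})$.
\item If $J_1=\emptyset$, some window equals a translated window. These are nine independent equations, so the contribution is $O(q^{-9})$. \qedhere
\end{itemize}
\end{proof}

\section{Transfer operators}

Fix a level $j$, a labeling $c$ and a site $v_0$. Tile the plane with $b\times b$ \emph{blocks}, one of which is centered at $v_0$. A block is \emph{regular} if all its sites are deep, and a site is regular if its block is. The irregular sites form horizontal and vertical bands of width at most $w$.

Let $\Lambda_r$ be the square of $(2r+1)^2$ blocks centered at $v_0$, where $r\le R=\lfloor K/(10B)\rfloor$. It meets at most one band in each direction. The seeds within distance $n+1$ of it are independent.

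Let $\Lambda=\Lambda_r$ and $S\subset\Lambda$. An \emph{exit} is a site of $S$ on the outermost ring of $\Lambda$. We write $\ex(S)$ for the number of exits and $\irr(S)$ for the number of irregular sites of $S$. A cell $u\in\Lambda+N$ is \emph{free} if $(u+N)\cap\Lambda\subset S$, and \emph{pinned} otherwise.

For a set $T$ of regular sites of $S$, define functions on entries by
\[
g_v=\begin{cases}
\one_{L_{y_v}}-\mu_v/q, & v\in T,\\
1/q, & v\in S\setminus T\text{ regular},\\
\one_{L_{y_v}}, & v\in S\text{ irregular},\\
1, & v\in\Lambda\setminus S,
\end{cases}
\qquad\text{and put}\qquad
U(S,T)=\E_\omega\sum_x\prod_{v\in\Lambda}g_v(x[v]).
\]
The sum is over patterns on $\Lambda+N$ with planted values at the pinned cells. At level $1$ the bits of the pinned wire cells are fixed arbitrarily, and our bounds will not depend on this choice.

A block is \emph{marked} if it contains a site of $T$, a border site of $S$, or an irregular site of $S$. Let $M$ be the number of marked blocks, and $M_0$ the number of regular marked blocks without exits. Put $\lambda=\log q+2$.

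\begin{lemma}\label{lem:operator}
A.a.s., for all $j,c,v_0,r,S$ and $T$,
\[
|U(S,T)|\le q^{9\ex(S)}\,\lambda^{b^2M}\,q^{-c_0M_0}.
\]
\end{lemma}

\begin{proof}
\emph{The sum as a matrix element.} Let $d=(1,1)$. Call a coset of $\Z\cdot 2d$ a \emph{chain}, and give each chain that meets $\Lambda+N$ a register $\mathbb R^A$. In the window of a site $v$, the cells $v-d$ and $v+d$ are consecutive on one chain, and the other seven cells lie on seven other chains.

For a function $g$ on entries, let $O_v(g)$ be the following operator on the tensor product of the registers. It reads the seven other registers, and applies to the register of $v\pm d$ the $q\times q$ matrix obtained from $g$ by letting the value at $-d$ be the input and the value at $d$ the output. Its norm is the largest norm of these $q^7$ matrices. Let $O_v$ be $O_v(g_v)$, composed with the projection onto the planted value of $v-d$ if that cell is pinned, and likewise for $v+d$.

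Apply the operators $O_v$ in any order that extends the coordinatewise order on $\Lambda$. For $e\in N\setminus\{\pm d\}$, the site $v+e-d$ precedes $v$ and the site $v+e+d$ follows it. So when $O_v$ is applied, the register of the chain of $v+e$ holds the cell $v+e$. Consequently
\[
\sum_x\prod_{v\in\Lambda}g_v(x[v])=\Bigl\langle\theta',\ \prod_{v\in\Lambda}O_v\ \theta\Bigr\rangle .
\]
Here $\theta$ and $\theta'$ are tensor products over the first and the last cells of the chains, respectively. A pinned cell contributes a basis vector, and a free cell contributes the all-one vector. Every free first or last cell is within distance $1$ of an exit, so $\|\theta\|\,\|\theta'\|\le q^{9\ex(S)}$.

We use the order that goes through the blocks row by row, and through each block row by row. This groups the product into \emph{block operators}. Condition on all seeds except those at the centers of the blocks of $\Lambda$. The operator $O_v$ depends only on seeds within distance $j$ of $v$, so each block operator depends only on its own central seed. The vectors $\theta$ and $\theta'$ depend on no central seed. It therefore suffices to bound the norm of each block operator averaged over its central seed.

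\emph{Blocks without a site of $T$.} A \emph{line} is a set of $q$ entries that differ only at $d$, or only at $-d$. A list is \emph{bad} if it meets some line in more than $\log q$ entries. Given any $q/2$ or fewer other lists, the size of such an intersection is dominated by a binomial variable with parameters $q$ and $2/q$. So the conditional probability of being bad is smaller than any power of $q$.

Assume that no list is bad and that $|\mu_v-1|\le q^{-3.9}$. Then every $O_v$ has norm at most $\lambda$. If $v\notin S$, both cells $v\pm d$ are pinned and $\|O_v\|=1$. If $v\in S\setminus T$ is regular, then $\|O_v\|\le1$. If moreover $v$ is a border site but not an exit, then one of $v\pm d$ is pinned, and $\|O_v\|\le q^{-1/2}$.

Thus unmarked blocks have norm at most $1$, and all blocks have norm at most $\lambda^{b^2}$. A regular marked block with no exit and no site of $T$ has norm at most $q^{-1/2}$.

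\emph{Regular blocks with a site of $T$.} We show that a.a.s.\ all of these have averaged norm at most $q^{-c_0}$. Such an averaged operator acts on at most $(b+2)^2$ registers. It is specified by the position of the block modulo $p$, the nearby non-central seeds, and the nearby parts of $S$, $T$ and $\Lambda$. There are polynomially many possibilities in $q$, so we may fix one and prove a superpolynomially small bound on the probability of failure.

Let $z=1,\dots,m$ index the central seed, and fix a site $v_*\in T$ in the block. By (P1), the $mb^2$ symbols $y_v(z)$ with $v$ in the block are distinct. Let $\Pi_z$ be the block operator with two changes: each $\mu_v$ is replaced by $1$, and each bad list is replaced by the empty set. On the event assumed above, this changes the operator by $O(q^{-3.9}\lambda^{b^2})$ in norm.

Reveal the lists in order of increasing $z$, and for each $z$ reveal the list of $a=y_{v_*}(z)$ last. Let $\mathcal F_z$ be the information available just before that list is revealed. Then $X_z=\Pi_z-\E(\Pi_z\mid\mathcal F_z)$ is a martingale difference sequence with $\|X_z\|\le2\lambda^{b^2}$. By (F2),
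\[
\Bigl\|\frac1m\sum_zX_z\Bigr\|\le m^{-1/4}
\]
except with probability $q^{O(1)}\exp(-\sqrt m/(32\lambda^{2b^2}))$.

Suppose that $k\le mb^2$ lists are known at stage $\mathcal F_z$, and let $L^*$ be their union. Then $\E(\one_{L_a}\mid\mathcal F_z)=(1-\one_{L^*})/(q-k)$. If none of the known lists is bad, it follows that
\[
\bigl\|O_{v_*}\bigl(\E(\one_{L_a}\mid\mathcal F_z)-1/q\bigr)\bigr\|\le\frac{k+k\log q}{q-k}\le q^{-1/2}.
\]
Discarding $L_a$ when it is bad changes this by at most $1/q$. All other factors of $\Pi_z$ are $\mathcal F_z$-measurable, so $\|\E(\Pi_z\mid\mathcal F_z)\|\le2q^{-1/2}\lambda^{b^2}$. Altogether the averaged norm is at most $m^{-1/4}+q^{-1/3}\le q^{-c_0}$.
\end{proof}

\section{Counting preimages}\label{sec:counting}

For $S\subset\Lambda=\Lambda_r$, let $Z(S)$ be the number of patterns $x$ on $\Lambda+N$ that have planted values at the pinned cells and satisfy $x[v]\in L_{y_v}$ for all $v\in S$. At level $1$, a pinned wire cell may have either bit if it is in $S+N$, and has bit $0$ otherwise.

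Let $\out(S)$ be the number of sites in the outer border of $S$ that are regular or are exits. We call $S$ \emph{tame} if
\[
\irr(S)\le C_1(\out(S)+1).
\]

\begin{lemma}\label{lem:tame}
Let $f(x)=y$, and let $S$ be an $8$-connected component of the set of stray sites in $\Lambda$. Then $Z(S)\ge1$. If the conclusion of Lemma~\ref{lem:local} holds, then $S$ is tame.
\end{lemma}

\begin{proof}
Let $u\in S+N$ be pinned. The rectangle $(u+N)\cap\Lambda$ meets both $S$ and its complement, so it contains a site outside $S$ that is adjacent to $S$. That site is not stray, so $x_u$ is a planted value. With \eqref{eq:stray}, this gives $Z(S)\ge1$.

Cut the columns of $\Lambda$ into intervals of length $\ell$. Discard the last interval, those that meet the vertical band, and the first and last that meet $S$. This removes at most five intervals. If a remaining interval meets $S$, then $S$ meets each of its columns. Let $J$ be the part of $S$ in such an interval.

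We claim that $J$ contains a site counted by $\out(S)$. This is clear if $J$ contains an exit. If $J$ has a site outside the horizontal band, take the highest or the lowest site of $J$ in that column.

Otherwise $J$ lies in the band and has no exits. Let $I$ be the set of free cells of $J+N$. A cell of $I$ in one of the $\ell$ columns belongs to $J$ and is not the highest site of $J$ in its column. At most $2(w+2)$ cells of $I$ lie in the two adjacent columns. So $|J|-|I|\ge\ell-2w-4=10$. The pair $(J,I)$ is realized by $x$, contrary to Lemma~\ref{lem:local}. This proves the claim.

Hence the horizontal band contains at most $\ell w(\out(S)+5)$ sites of $S$. The same holds for the vertical band.
\end{proof}

\begin{lemma}\label{lem:sum}
Suppose that the batch is favorable and that the conclusions of Lemmas~\ref{lem:dust} and~\ref{lem:operator} hold. Then for all $j,c,v_0$ and $r\le R$,
\[
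\sum_S e^{\eps|S|/2}\,q^{-40\ex(S)}\,\E_\omega Z(S)\le q^{-18},
\]
where $S$ ranges over the tame $8$-connected subsets of $\Lambda_r$ with $|S|>s_0$.
\end{lemma}

\begin{proof}
\emph{Expansion.} At each regular site of $S$, write
\[
\one_{L_{y_v}}=\frac{\mu_v}q+\Bigl(\one_{L_{y_v}}-\frac{\mu_v}q\Bigr)
\]
and expand the product. We have $0\le\mu_v\le e^{-\eps}$, and there are at most $2^{9\irr(S)}$ choices for the pinned bits. Hence
\begin{equation}\label{eq:expand}
\E_\omega Z(S)\le e^{-\eps|S|}\sum_T2^{10(\irr(S)+|T|)}\,|U(S,T)|,
\end{equation}
where in each term the pinned bits are chosen to maximize $|U(S,T)|$.

\emph{Small clusters.} Link two marked blocks if their centers are at distance at most $2b$, and call the resulting classes \emph{clusters}. Sites of different clusters are more than $2b$ apart. By (F3), the border of each component of $\Z^2\setminus S$ lies within a single cluster.

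A cluster $\Gamma$ is \emph{small} if it has at most $s$ blocks and no exit. It then lies in a square of side $2sB$. As $|S|>s_0$, it does not contain the outer border. Let $H_\Gamma$ be the union of the components of $\Z^2\setminus S$ whose borders lie in $\Gamma$. These are all finite. Let $T_\Gamma=T\cap\Gamma$.

A small cluster is regular. Suppose instead that it has a site of $S$ in the horizontal band, and let $v$ be the rightmost site of $S\cap\Gamma$ in that row. The next site to the right is not in $S$, because it would be irregular and so would belong to $\Gamma$. It therefore lies in $H_\Gamma$. Following the row, we leave $H_\Gamma$ at a site of $S\cap\Gamma$ to the right of $v$, a contradiction. The vertical band is treated in the same way. The set $H_\Gamma$ is regular too, since a band that meets it also meets its border.

Let $S'$ be the union of $S$ and the sets $H_\Gamma$, and let $T'$ be $T$ without the sets $T_\Gamma$, where $\Gamma$ ranges over the small clusters. Then $S'$ is tame and has the same exits and irregular sites as $S$. The clusters of $(S',T')$ are the clusters of $(S,T)$ that are not small. We claim that
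\begin{equation}\label{eq:factor}
U(S,T)=U(S',T')\prod_{\Gamma\text{ small}}W(H_\Gamma,T_\Gamma).
\end{equation}
To see this, let $\operatorname{free}(S)$ be the number of free cells, and write
\[
U(S,T)=q^{\operatorname{free}(S)-|S|}\;\E_\omega\E_x\prod_v qg_v(x[v]).
\]
Here $x$ is uniform on the free cells, and $v$ ranges over $T$ and the irregular sites of $S$.

A monotone lattice path that enters or leaves a component of $\Z^2\setminus S$ passes through its border. Hence $H_\Gamma\cup T_\Gamma$ is more than $2b$ away from the sites of $S$ in other clusters, and from the components bordered by those clusters. Filling $H_\Gamma$ therefore adds $|H_\Gamma|$ sites and frees exactly the cells of $H_\Gamma+N$, which gives the prefactor in \eqref{eq:W}. The factors with $v\in T_\Gamma$ share no cells and no seeds with the remaining factors, and the pinned cells they involve lie in $H_\Gamma+N$. This proves \eqref{eq:factor}.

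The pair $(S,T)$ is determined by $(S',T')$ and the family of pairs $(H_\Gamma,T_\Gamma)$. For a given $S'$ there are $O(|S'|)$ possible pairs, each of bounded size. Also $e^{-\eps|S|/2}\le e^{-\eps|S'|/2}\prod_\Gamma2^{|H_\Gamma|}$. By Lemma~\ref{lem:dust}, summing over all families contributes a factor of at most
\[
(1+Cq^{-4.4})^{C|S'|}\le e^{\eps|S'|/2}.
\]
Combining this with \eqref{eq:expand}, the sum in the lemma is at most
\begin{equation}\label{eq:rest}
\sum_{(S',T')}q^{-40\ex(S')}\,2^{10(\irr(S')+|T'|)}\,|U(S',T')|,
\end{equation}
taken over pairs with $S'$ nonempty and tame and with no small clusters.

\emph{The other clusters.} For such a pair, let $P$ be the number of marked blocks that are regular or contain an exit. Then $\out(S')\le B^2P$, and every other marked block contains an irregular site of $S'$. By tameness,
\[
M\le(1+C_1B^2)P+C_1,\qquad\text{so}\qquad c_0P\ge3c_1M-1 .
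\]
Since $P\le M_0+\ex(S')$, Lemma~\ref{lem:operator} bounds the term of \eqref{eq:rest} by
\[
q^{-30\ex(S')}\,q^{-c_0P}\,(2^{10}\lambda)^{B^2M}\le q\cdot q^{-30\ex(S')}\,q^{-2c_1M}.
\]

Decorate each marked block $Q$ with the sets $S'\cap(Q+N)$ and $T'\cap Q$. The decorated clusters determine $(S',T')$, since they show where each row enters and leaves $S'$. There are at most $K^2C^k\le K^2q^{c_1k}$ decorated clusters with $k$ blocks. Each cluster has more than $s$ blocks or has an exit. So the total weight of all possible clusters is at most
\[
K^2\Bigl(\sum_{k>s}q^{-c_1k}+q^{-30}\sum_{k\ge1}q^{-c_1k}\Bigr)\le q^{-20}.
\]
There is at least one cluster, so \eqref{eq:rest} is at most $q\,(e^{q^{-20}}-1)\le q^{-18}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Draw one random $\omega$ for each batch. Lemmas~\ref{lem:local}, \ref{lem:dust} and~\ref{lem:operator} hold a.a.s.\ for all $\kappa$ batches at once. By Lemma~\ref{lem:bias}, some batch is favorable with the probability stated in the proposition. Take the first such batch.

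The sum in Lemma~\ref{lem:sum} depends only on $j$, $r$, the position $v_0\bmod K$ and the gate tile of at most one core. There are $O(K^3)=O(q^{12.6})$ cases. By Markov's inequality, a.a.s.\ $\omega$ has the following property in all of them. Every tame $8$-connected $S$ with $|S|>s_0$ and $Z(S)\ge1$ satisfies
\begin{equation}\label{eq:growth}
\ex(S)>\frac{\eps|S|}{80\log q}.
\end{equation}

Suppose that $f(x)=x^j$ and that $v_0$ is stray. Let $S_\infty$ be its $8$-connected component in the set of all stray sites.

Assume first that $|S_\infty|\le s_0$, and let $I=\{u:u+N\subset S_\infty\}$. As in Lemma~\ref{lem:tame}, the pair $(S_\infty,I)$ is realized. Each row and each column that meets $S_\infty$ contains a site of $S_\infty\setminus I$, so $|S_\infty|-|I|\ge|S_\infty|^{1/2}$. Then either $|S_\infty|-|I|\ge9$ or $|I|<|S_\infty|\le64$. Both contradict Lemma~\ref{lem:local}.

So $|S_\infty|>s_0$. For $s_0<r\le R$, let $S_r$ be the component of $v_0$ among the stray sites of $\Lambda_r$. It either equals $S_\infty$ or reaches the outermost ring, so $|S_r|>s_0$. By Lemma~\ref{lem:tame}, it satisfies \eqref{eq:growth}. The exits of $S_{r+1}$ are not in $S_r$, and $S_r\subset S_{r+1}$. Hence
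\[
|S_{r+1}|\ge|S_r|\Bigl(1+\frac{\eps}{80\log q}\Bigr).
\]
Since $\eps R\ge q^{0.1}/C$, this gives $|S_R|\ge\exp(q^{0.1}/(C\log q))>K^2$, which is impossible.
\end{proof}

\section{Universality}

\begin{theorem}\label{thm:main}
Let $n\ge1$. Among the $q^{q^9}$ cellular automata on $\Z^2$ with $q$ states and the Moore neighborhood, the proportion of those $f$ for which $f,f^2,\dots,f^n$ are all strongly universal tends to $1$ as $q\to\infty$. For these $f$, each of the $n$ powers strongly simulates the circuit system with square macrotiles of side $O(q^{4.2})$.
\end{theorem}

\begin{proof}
Suppose that $\omega$ is as in Proposition~\ref{prop:rigid}, and write $x^j(c)$ to show the dependence on $c$. For $j\ge2$, the only preimage of $x^j(c)$ is $x^{j-1}(c)$.

In a preimage of $x^1(c)$, every window is planted. Adjacent cells of a wire share a window, so each wire carries a single bit. The windows at the contacts force these bits to form a solution, and those at the exposed sites force the exposed bits to encode $c$. Conversely, every such solution gives a preimage. By Lemma~\ref{lem:core}, reading the bits is therefore a bijection $h$ from $f^{-1}(x^1(c))$ onto $\pi^{-1}(c)$.

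Fix $k\le n$, and cut the plane into $K\times K$ squares with a core in the middle of each. By (P1), the pattern of $x^k(c)$ in a square depends only on the gate tile of its core. By (P2), it also determines that tile. So, up to a fixed translation, $x^k(c)=\tau(c)$ for an injective substitution $\tau$. Then $h$ is a homeomorphism from $f^{-k}(\tau(\G^{\Z^2}))$ onto $Z_\G$. It turns shifts by $K$ into unit shifts, and $f^k=\tau\circ\pi\circ h$ on its domain. Thus $f^k$ strongly simulates $\pi$, and it is strongly universal by (F1).

By Lemma~\ref{lem:plant}, the proportion of rules for which this fails is at most $2(1-2^{-np^2})^\kappa+o(1)$. Since $p$ does not depend on $\kappa$, we may let $\kappa\to\infty$.
\end{proof}

\section{Corollaries}

In this section $n$ is fixed, $f$ is one of the rules given by Theorem~\ref{thm:main}, and $1\le k\le n$. So each statement holds for almost every cellular automaton. The deductions follow those made for Life in \cite{ST25}.

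\begin{theorem}\label{thm:fibers}
Given a two-dimensional SFT $Y$, one can compute a totally periodic configuration $y$ and a finite-index lattice of periods of $y$ such that $f^{-k}(y)$, with the action of that lattice, is conjugate to $Y$.
\end{theorem}

\begin{proof}
Use (F1) to simulate the block map from $Y$ to the one-point subshift, and let $y$ be the image of that point under the substitution.
\end{proof}

\begin{theorem}\label{thm:undec}
It is $\Pi^0_1$-complete whether a given totally periodic configuration has an $f^k$-preimage. Some totally periodic configuration has $f^k$-preimages but no computable one. The image $f^k(A^{\Z^2})$ is not an SFT.
\end{theorem}

\begin{proof}
The problem is in $\Pi^0_1$ by compactness. Nonemptiness of SFTs is $\Pi^0_1$-hard \cite{Be66}, and some nonempty SFT has no computable point \cite{My74}. So the first two claims follow from Theorem~\ref{thm:fibers}. If the image were an SFT, membership of periodic configurations in it would be decidable.
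\end{proof}

\begin{theorem}\label{thm:np}
The set of rectangular patterns that have no $f^k$-preimage is coNP-complete.
\end{theorem}

\begin{proof}
Having a preimage is clearly in NP. Let $\tau$ and $h$ simulate $\pi$ as in Theorem~\ref{thm:main}. By compactness there is a radius $r$ with the following property. If $f^k(x)$ consists of macrotiles within $r$ macrotiles of a given one, then $x$ agrees with a point in the domain of $h$ on the $3\times3$ macrotiles around it.

Draw a given Boolean circuit with gate tiles, forcing its output to be $1$. Pad it with $r+1$ layers of blank tiles and apply $\tau$. If the circuit is satisfiable, the resulting pattern has a preimage. Conversely, applying the local rule of $h$ to a preimage gives signals that match across sides and satisfy every gate.
\end{proof}

\section{Conclusion}

We have shown that strong universality of preimage computation is the typical behavior of a two-dimensional cellular automaton with many states, for any fixed number of steps. The source of the rigidity is a statistical imbalance of the table that only becomes visible over distances of order $q^4$. This suggests that for a typical rule a search among small patterns would fail, even though the gadgets exist.

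Our estimates need a large alphabet, both to give nearby sites different symbols and to obtain small operator norms. The other natural limit keeps two states and enlarges the neighborhood.

\begin{question}
Are almost all binary cellular automata on $\Z^2$ of radius $r$ strongly universal as $r\to\infty$?
\end{question}

The background we construct is rigid for $n$ backward steps, but nothing guarantees that it has any deeper past. The generic counterpart of the problem of long-term backward computation from \cite{ST25} is therefore left open.

\begin{question}
Is it true for almost every rule that all of its powers are universal? Is its limit set typically undecidable?
\end{question}

\begin{thebibliography}{99}
\bibitem{AC08} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{FOCS 2008}, 793--802.
\bibitem{Be66} R. Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66, 1966.
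\bibitem{Bo81} B. Bollob\'as. Threshold functions for small subgraphs. \emph{Math. Proc. Cambridge Philos. Soc.} 90:197--206, 1981.
\bibitem{BT09} L. Boyer and G. Theyssier. On local symmetries and universality in cellular automata. In \emph{STACS 2009}, 195--206.
\bibitem{FV17} S. Friedli and Y. Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.
\bibitem{GLZ26} Z. Gan, Z. Li and J. Zhu. The ultimate fate of Life is not shared. arXiv:2609.34122, 2026.
\bibitem{Mc81} W. F. McColl. Planar crossovers. \emph{IEEE Trans. Comput.} C-30:223--225, 1981.
\bibitem{MP16} K. McGoff and R. Pavlov. Random $\Z^d$-shifts of finite type. \emph{J. Mod. Dyn.} 10:287--330, 2016.
\bibitem{My74} D. Myers. Nonrecursive tilings of the plane. II. \emph{J. Symbolic Logic} 39:286--294, 1974.
\bibitem{Ro70} A. Rosenfeld. Connectivity in digital pictures. \emph{J. ACM} 17:146--160, 1970.
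\bibitem{ST22} V. Salo and I. T\"orm\"a. What can oracles teach us about the ultimate fate of life? In \emph{ICALP 2022}, LIPIcs 229, 131:1--131:20.
\bibitem{ST25} V. Salo and I. T\"orm\"a. Structure and computability of preimages in the Game of Life. \emph{Theoret. Comput. Sci.} 1042:115237, 2025. Numbering refers to arXiv:2308.10198.
\bibitem{Th05} G. Theyssier. How common can be universality for cellular automata? In \emph{STACS 2005}, 121--132.
\bibitem{Tr12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12:389--434, 2012.
\bibitem{Wo85} S. Wolfram. Twenty problems in the theory of cellular automata. \emph{Physica Scripta} T9:170--183, 1985.
\end{thebibliography}

\end{document}
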